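\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\zerob}{\mathbf{0}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\rprod}{{\textstyle\prod'_k}\,}
\newcommand{\qed}{\hspace*{\fill}$\square$}

\begin{document}
\title{A Short Proof of the Granule Duality and Decomposition Theorems
for Abelian Group Codes}
\author{Claude}
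\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forney and Trott showed that the observer granules of an abelian group code
$\CC$ are the character groups of the controller granules of $\CC^\perp$, and
that each quotient in the chain of observable supercodes of $\CC$ is a
product of observer granules. A short direct proof is given for complete,
finite and Laurent codes over locally compact abelian groups, with all
isomorphisms topological. If a code sequence is cut in two at a run of
zeros, then either half violates the constraints of the code in at most one
window of the relevant length. Adding such halves yields the decomposition,
with no use of duality or of the controller granule decomposition. Granule
duality itself needs Pontryagin duality only in a finite window. The same
cut proves the end-around theorem and the duality of controller and
observer memory.
\end{abstract}

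\section{Introduction}

\IEEEPARstart{S}{equences} of symbols from abelian groups may be added
symbol by symbol. A set of sequences that is a group under this addition is
called an abelian group code \cite{FT93}. Such a code $\CC$ may be
approximated from outside by the supercodes $\CC^j$, which consist of the
sequences that agree with some code sequence on each window of length
$j+1$. Its dual $\CC^\perp$ may be approximated from inside by the subcodes
that its sequences of length $j+1$ generate. The new constraints that a
window contributes to $\CC$ are measured by an observer granule $\Phi$, and
the new generators that it contributes to $\CC^\perp$ by a controller
granule $\Gamma$.

This paper concerns the two statements that Forney and Trott call their
main duality and decomposition theorems \cite[Thm.~7.6, Cor.~7.7]{FT04}:
$\Phi_{[k,k+j]}(\CC)$ is the character group of
$\Gamma_{[k,k+j]}(\CC^\perp)$, and
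$$
\CC^{j-1}/\CC^j \cong \rprod \Phi_{[k,k+j]}(\CC).
$$
Here $\prod'$ is a direct product, direct sum or Laurent product, to match
the space in which $\CC$ lies.

In \cite{FT04} the decomposition is reached through the dual code. The code
granule theorem of \cite{FT93} is first carried over to topological groups
and applied to $\CC^\perp$. The result is then brought back to $\CC$ by
subcode/supercode duality, quotient group duality, and Kaplan's duality
between products and sums \cite{K48}. These steps take place in infinite
sequence spaces, which need not be locally compact.

We replace all of them by one formula. Its model is the repetition code,
for which the decomposition says that every sequence is a sequence of first
differences. One proves this by adding step functions. For a general code,
the step functions are the halves of code sequences that have been cut at a
run of zeros. What remains of duality is the computation of orthogonal
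subgroups made in \cite{FT04}, which we carry out inside a single window.
The only outside result that we use is textbook duality for locally compact
groups.

Several ingredients are known. Splicing two sequences along a common block
is a standard device for shifts of finite type \cite[Sec.~2.1]{LM95} and
for behaviors with finite memory \cite{W89}. Code sequences with a run of
zeros occur in the second observability test and in the end-around theorem
of \cite{FT04}, although the latter is deduced there from the duality
theory. On a time axis of length two, the algebra of our cut is that of the
fundamental theorem of subdirect products (see \cite{F14}).

The closest earlier approach without duality is that of Fagnani and
Zampieri \cite{FZ99}. For codes over finite, possibly nonabelian groups,
they associate a map with each observer granule and couple these maps into
a minimal syndrome-former. Our account of their work rests on its abstract
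and on \cite{FT04}, and we claim no priority for the use of granule-valued
syndromes. Our contribution is the explicit sum (\ref{sum}) below, which
settles the algebra and the topology of the decomposition together, for
every type of sequence space.

Section II fixes the setting. Section III proves the two theorems. Section
IV draws further consequences from the cut, and Section V concludes.

\section{Dual sequence spaces and codes}

This section recalls the setting of \cite{FT04}. An isomorphism is always
an isomorphism of topological groups, and a bar denotes closure.

\subsection{Pontryagin duality}

Let $G$ be a locally compact abelian (LCA) group. Its \textbf{character
group} $\hat G$ consists of the continuous homomorphisms
$x\colon G\to\R/\Z$, and we write $\inner{x}{g}=x(g)$. For a subset $A$ of
either group, $A^\perp$ denotes the set of elements of the other group that
pair to zero with all of $A$.

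\begin{theorem}[LCA duality] \label{lca}
Let $G$ be an LCA group.
\begin{itemize}
\item[(a)] If $A$ is a subgroup of $G$ or of $\hat G$, then
$A^{\perp\perp}=\overline{A}$.
\item[(b)] If $K\subseteq H$ are closed subgroups of $G$, then $H/K$ and
$K^\perp/H^\perp$ are each other's character groups under the induced
pairing. In particular, every character of $H$ extends to $G$.
\end{itemize}
\end{theorem}

See \cite[Secs.~1.7 and 2.1]{R90}. Part (b) is the usual duality between
subgroups and quotients, applied first to $K\subseteq G$ and then to
$H/K\subseteq G/K$.

\subsection{Sequence spaces}

Let $G_k$, $k\in\Z$, be LCA groups. A smaller time axis is handled by
making the remaining $G_k$ trivial.

To treat all types of sequence space at once, declare each of the two ends
$\pm\infty$ of the time axis to be either \emph{free} or \emph{pinned}. The
\textbf{sequence space} $\W=\rprod G_k$ consists of the sequences
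$\wb=(w_k)$, $w_k\in G_k$, that vanish near each pinned end. Its topology
has as a base at $\zerob$ the \textbf{boxes}
$$
\{\wb\in\W \mid w_k\in U_k \text{ for all } k\},
$$
where each \emph{side} $U_k$ is a neighborhood of $0$ in $G_k$, and
$U_k=G_k$ near each free end.

Two free ends give the \emph{complete} space $\prod_k G_k$ with the product
topology. Two pinned ends give the \emph{finite} space $\bigoplus_k G_k$
with the sum topology, which for countably many summands is the box
topology (cf.\ \cite[Sec.~4]{FH18}). The mixed cases give the
\emph{Laurent} and \emph{anti-Laurent} spaces.

The \textbf{dual sequence space} $\X$ has symbol groups $\hat G_k$, with
free and pinned ends exchanged. The pairing
$\inner{\xb}{\wb}=\sum_k\inner{x_k}{w_k}$ is thus a finite sum. It is
continuous in each variable, since when one variable is fixed the
conditions $|\inner{x_k}{w_k}|<\varepsilon 2^{-|k|}$ define a box in the
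other.

\subsection{Group codes}

A \textbf{group code} is a closed subgroup $\CC\subseteq\W$. Its
\textbf{dual code} is the closed subgroup $\D=\CC^\perp\subseteq\X$. For
$J\subseteq\Z$, the \emph{restriction} $\CC_{|J}$ is the group of all
$\cb_{|J}$ with $\cb\in\CC$, and the \emph{subcode} $\CC_{:J}$ is the group
of code sequences that vanish outside $J$.

If $J$ is finite, then $\W_{|J}$ is LCA, and we identify its character
group with the sequences in $\X$ that vanish outside $J$. Such a sequence
is orthogonal to $\CC$ exactly when it is orthogonal to $\CC_{|J}$. Hence
\begin{equation} \label{window}
(\CC_{|J})^\perp=\D_{:J}.
\end{equation}

Forney and Trott work under a standing \textbf{closed-projections
assumption} \cite[Sec.~V-C]{FT04}: restrictions are closed, and their
quotient and subspace topologies agree. We need this only for $\CC$ and
only for finite intervals. Thus we assume throughout:
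\begin{quote}
(CP) For each finite interval $J$, the restriction map
$\CC\to\W_{|J}$ has closed image and is open onto its image.
\end{quote}
This is automatic if, for instance, the $G_k$ are discrete or $\CC$ is
compact. We do not assume time-invariance, controllability or
observability.

\section{Dual granule decompositions}

We first define the granules and prove their duality. We then introduce the
cut and use it to prove the decomposition.

\subsection{Granule duality}

Let $J=[a,b]$, where $a\le b$. Let $\E_J$ be the closed subgroup of
$\W_{|J}$ whose members satisfy the constraints of $\CC$ on both shorter
windows:
$$
\E_J=\{\vb \mid \vb_{|[a,b)}\in\CC_{|[a,b)},\
\vb_{|(a,b]}\in\CC_{|(a,b]}\}.
$$
The \textbf{observer granule} of $\CC$ and the \textbf{controller granule}
of $\D$ on $J$ are
$$
\Phi_J(\CC)=\frac{\E_J}{\CC_{|J}}, \qquad
\Gamma_J(\D)=\frac{\D_{:J}}{\ \overline{\D_{:[a,b)}+\D_{:(a,b]}}\ }.
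$$
The closure is implicit in \cite{FT04}, where every sum of subgroups is
closed by convention. That paper also writes each granule in a second form,
which we check in Corollary~\ref{chain}.

\begin{theorem}[granule duality] \label{gd}
The granules $\Phi_J(\CC)$ and $\Gamma_J(\CC^\perp)$ are each other's
character groups.
\end{theorem}

\emph{Proof}. We work in the LCA group $\W_{|J}$. For a subinterval $J'$,
the group $\CC_{|J'}$ is closed. So by (\ref{window}) and
Theorem~\ref{lca}(a), $\vb_{|J'}\in\CC_{|J'}$ if and only if $\vb$ is
orthogonal to $\D_{:J'}$. Thus $\E_J=(\D_{:[a,b)}+\D_{:(a,b]})^\perp$, and
\begin{equation} \label{eperp}
\E_J^\perp=\overline{\D_{:[a,b)}+\D_{:(a,b]}}.
\end{equation}
Now apply Theorem~\ref{lca}(b) to $\CC_{|J}\subseteq\E_J$. \qed

\subsection{Syndromes and cuts}

Fix $j\ge0$, and abbreviate $\Phi_k=\Phi_{[k,k+j]}(\CC)$. The
\textbf{syndrome} of $\wb\in\W$ on the window $[k,k+j]$ is the coset
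$$
s_k(\wb)=\wb_{|[k,k+j]}+\CC_{|[k,k+j]}.
$$
The \textbf{$j$-observable supercode} $\CC^j$ is the set of $\wb\in\W$ such
that $\wb_{|J}\in\CC_{|J}$ for every interval $J$ of length $j+1$, and
$\CC^{-1}=\W$. These definitions say that
\begin{equation} \label{super}
\begin{aligned}
\CC^{j}&=\{\wb\in\W \mid s_k(\wb)=0 \text{ for all } k\},\\
\CC^{j-1}&=\{\wb\in\W \mid s_k(\wb)\in\Phi_k \text{ for all } k\}.
\end{aligned}
\end{equation}
So we must show that the syndromes in $\Phi_k$ can be prescribed
independently. We begin by prescribing one of them.

Let $j\ge1$, and let $\ZZ_k$ be the group of code sequences that vanish on
the open interval $(k,k+j)$. (For $j=1$ this interval is empty.) We
\textbf{cut} $\zb\in\ZZ_k$ by writing $\zb=\zb^-+\zb^+$, where $\zb^-$ is
supported in $(-\infty,k]$ and $\zb^+$ in $[k+j,\infty)$. Both halves lie
in $\W$. Put $\theta_k(\zb)=s_k(\zb^+)$.

\begin{lemma}[cutting lemma] \label{cut}
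Let $j\ge 1$.
\begin{itemize}
\item[(a)] For $\zb\in\ZZ_k$, both $\zb^+$ and $-\zb^-$ have syndrome
$\theta_k(\zb)$ on $[k,k+j]$, and syndrome $0$ on $[i,i+j]$ for all
$i\ne k$.
\item[(b)] The map $\theta_k$ is a continuous open homomorphism from
$\ZZ_k$ onto $\Phi_k$.
\end{itemize}
\end{lemma}

\emph{Proof}. The sequence $\zb^+$ agrees with the code sequence $\zerob$
on $(-\infty,k+j)$, and with the code sequence $\zb$ on $(k,\infty)$. Hence
$\theta_k(\zb)\in\Phi_k$. Each window $[i,i+j]$ with $i\ne k$ lies in one
of these two half-lines, so $s_i(\zb^+)=0$. Since $\zb^+$ and $-\zb^-$
differ by a code sequence, their syndromes are equal. This proves (a).

Clearly $\theta_k$ is a continuous homomorphism. Given
$\vb\in\E_{[k,k+j]}$, choose $\cb,\cb'\in\CC$ that agree with $\vb$ on
$[k,k+j)$ and on $(k,k+j]$, respectively. Then $\zb=\cb'-\cb$ is in
$\ZZ_k$, and $\cb+\zb^+$ agrees with $\vb$ on $[k,k+j]$. Thus
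$\theta_k(\zb)$ is the coset of $\vb$, and $\theta_k$ is onto. By (CP), we
can choose $\cb$ and $\cb'$, and hence $\zb$, in any given neighborhood of
$\zerob$ once $\vb$ is close enough to $\zerob$. Thus $\theta_k$ is open.
\qed

\subsection{Observer granule decomposition}

To prescribe all syndromes at once, we cut one code sequence for each
window and keep the half that points away from time $0$.

\begin{theorem}[observer granule decomposition] \label{dec}
For every $j\ge0$, the map $s=(s_k)$ induces an isomorphism
$$
\CC^{j-1}/\CC^j\cong\rprod\Phi_{[k,k+j]}(\CC),
$$
where the product has the same free and pinned ends as $\W$.
\end{theorem}

\emph{Proof}. By (\ref{super}), $s$ maps $\CC^{j-1}$ into $\rprod\Phi_k$
with kernel $\CC^j$. Each $s_k$ is a continuous function of the symbols in
one window, and each time lies in only $j+1$ windows. So the preimage of a
box contains the intersection of $\CC^{j-1}$ with a box, and $s$ is
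continuous. It remains to show that $s$ is onto and open. For $j=0$ this is
clear, since $s$ consists of the quotient maps $G_k\to G_k/\CC_{|\{k\}}$.
Let $j\ge1$.

\emph{The map $s$ is onto.} Given $(\phi_k)\in\rprod\Phi_k$, use
Lemma~\ref{cut}(b) to choose $\zb_k\in\ZZ_k$ with
$\theta_k(\zb_k)=\phi_k$, taking $\zb_k=\zerob$ when $\phi_k=0$. Put
\begin{equation} \label{sum}
\wb=\sum_{k\ge0}\zb_k^+-\sum_{k<0}\zb_k^-.
\end{equation}
Only the $|i|$ terms with $0\le k<i$ or $i\le k<0$ can contribute at time
$i$, so $\wb$ is well defined. If an end is pinned, then the sum that
points toward it has finitely many nonzero terms, each in $\W$, and the
other sum vanishes near that end. Hence $\wb\in\W$. On each window the sum
(\ref{sum}) is finite, so Lemma~\ref{cut}(a) gives $s_k(\wb)=\phi_k$ for
all $k$. By (\ref{super}), $\wb\in\CC^{j-1}$.

\emph{The map $s$ is open.} Let $U\subseteq\W$ be a box with sides $U_i$.
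Choose a box $V$ with symmetric sides $V_i$ such that every sum of $|i|$
elements of $V_i$ lies in $U_i$, taking $V_i=G_i$ when $U_i=G_i$. If all
terms of (\ref{sum}) lie in $V$, then $\wb\in U$. Let $N_k$ be the set of
$\zb\in\ZZ_k$ whose kept half ($\zb^+$ if $k\ge0$, $\zb^-$ if $k<0$) lies
in $V$. Then $N_k$ contains $V\cap\ZZ_k$, and $N_k=\ZZ_k$ for $k$ near a
free end. By Lemma~\ref{cut}(b), the sets $\theta_k(N_k)$ are therefore the
sides of a box in $\rprod\Phi_k$. For $(\phi_k)$ in this box we may choose
every $\zb_k$ in $N_k$, so the box lies in $s(U\cap\CC^{j-1})$. \qed

\medskip
\noindent
\textbf{Example 1}. Let $\CC\subseteq G^\Z$ be the repetition code, which
consists of the constant sequences, and let $j=1$. Then $\CC^0=G^\Z$,
$\CC^1=\CC$ and $\Phi_k\cong G$, with $s_k(\wb)=w_{k+1}-w_k$. Cutting a
constant sequence gives two step functions. Formula (\ref{sum}) becomes
$w_i=\phi_0+\cdots+\phi_{i-1}$ for $i\ge0$, and
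$w_i=-(\phi_i+\cdots+\phi_{-1})$ for $i<0$. \qed

\medskip
\noindent
\textbf{Example 2}. Openness cannot be dropped from (CP). Take the
repetition code of length three over $\R$, with the usual topology on the
middle symbol and the discrete topology on the other two. All restrictions
are closed, and the two nontrivial granules at level $j=1$ are each
isomorphic to $\R$. Their product is connected. However, $\CC^0/\CC^1$ is
not connected, because the difference of the outer symbols maps it
continuously onto a nontrivial discrete group. \qed

\subsection{Granules of the subcode and supercode chains}

The \textbf{$j$-controllable subcode} $\D_j$ is the closed subgroup
generated by all $\D_{:[k,k+j]}$, and $\D_{-1}=\{\zerob\}$. In \cite{FT04}
the granules on $J=[k,k+j]$ are also written as
$(\CC^{j-1})_{|J}/(\CC^j)_{|J}$ and $(\D_j)_{:J}/(\D_{j-1})_{:J}$. These
quotients have the same numerators and denominators as ours.

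\begin{corollary}[chain form of the granules] \label{chain}
For $J=[k,k+j]$ with $j\ge0$,
\begin{align*}
(\CC^j)_{|J}&=\CC_{|J}, & (\CC^{j-1})_{|J}&=\E_J,\\
(\D_j)_{:J}&=\D_{:J}, & (\D_{j-1})_{:J}&=\E_J^\perp.
\end{align*}
\end{corollary}

\emph{Proof}. The equalities on the left are immediate from the
definitions. Since $\CC\subseteq\CC^{j-1}$ and $s_k(\CC^{j-1})=\Phi_k$, we
have $(\CC^{j-1})_{|J}=\E_J$. The generators of $\D_{j-1}$ are orthogonal
to $\CC^{j-1}$, and by continuity so is all of $\D_{j-1}$. Therefore
$(\D_{j-1})_{:J}\subseteq\E_J^\perp$. The reverse inclusion follows from
(\ref{eperp}). \qed

\medskip
This completes the proof of \cite[Thm.~7.6, Cor.~7.7]{FT04}.

\section{Further consequences of the cut}

We now recover some other results of \cite{FT04}. None of them was used
above.

\subsection{The end-around theorem}

The end-around theorem \cite[Thm.~9.1]{FT04} amounts to finding the kernel
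of $\theta_k$.

\begin{corollary}[end-around theorem] \label{ea}
For $m<n$,
$$
\Phi_{[m,n]}(\CC)\cong
\frac{\CC_{:\Z-(m,n)}}{\CC_{:\Z-[m,n)}+\CC_{:\Z-(m,n]}}.
$$
\end{corollary}

\emph{Proof}. Take $j=n-m$, so that the numerator is $\ZZ_m$. We have
$\theta_m(\zb)=0$ if and only if some $\cb\in\CC$ vanishes on $[m,n)$ and
has $c_n=z_n$. For such a $\cb$, the last condition says that $\zb-\cb$
vanishes on $(m,n]$. So the denominator is the kernel of $\theta_m$, and in
particular is closed. Apply Lemma~\ref{cut}(b). \qed

\medskip
For a code $\CC\subseteq G_0\times G_1$ of length two, this identifies
$\Phi_{[0,1]}(\CC)$ with the \emph{state space}
$\CC/(\CC_{:\{0\}}+\CC_{:\{1\}})$. Also $\Gamma_{[0,1]}(\D)$ is the state
space of $\D$. By Theorem~\ref{gd}, the two state spaces are each other's
character groups. This gives the dual state space theorem
\cite[Thm.~5.3]{FT04} whenever $\W$ is locally compact: regard the two
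parts of a partition of the time axis as two symbols, and impose (CP) on
the resulting code.

\subsection{Controller and observer memory}

Let $m\le n$. The code $\CC$ is \textbf{$[m,n)$-observable} if, whenever
$\cb,\cb'\in\CC$ agree on $[m,n)$, the sequence that follows $\cb$ before
time $n$ and $\cb'$ from then on is in $\CC$. The code $\D$ is
\textbf{$[m,n)$-controllable} if for all $\xb,\xb'\in\D$ some member of
$\D$ agrees with $\xb$ before time $m$ and with $\xb'$ from time $n$ on.
The following is \cite[Thm.~6.5]{FT04}.

\begin{theorem}[memory duality]
Suppose that also $\CC=\D^\perp$. Then $\CC$ is $[m,n)$-observable if and
only if $\D$ is $[m,n)$-controllable.
\end{theorem}

\emph{Proof}. Let $\ZZ=\CC_{:\Z-[m,n)}$, and for any sequence $\ub$ let
$\ub^+$ be its part on $[n,\infty)$. Take differences in the two
definitions. Observability then says that $\zb^+\in\CC$ for all
$\zb\in\ZZ$. Controllability says that for each $\xb\in\D$ there is a $\yb$
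supported in $[m,n)$ with $\xb^+-\yb\in\D$, that is,
$$
\inner{\yb}{\cb}=\inner{\xb^+}{\cb} \quad\text{for all } \cb\in\CC.
$$
Such a $\yb$ can exist only if $\xb^+$ is orthogonal to $\ZZ$. Conversely,
in that case (CP) makes the right side a continuous character of the closed
subgroup $\CC_{|[m,n)}$, and Theorem~\ref{lca}(b) extends it to a suitable
$\yb$. Since $\inner{\xb^+}{\zb}=\inner{\xb}{\zb^+}$, controllability
therefore says that $\zb^+\in\D^\perp=\CC$ for all $\zb\in\ZZ$. \qed

\medskip
The observer memory of $\CC$ and the controller memory of $\D$ are the
least lengths $n-m$ for which these properties hold on all intervals. They
are therefore equal.

\section{Conclusion}

The observer granule decomposition says that the syndromes of a sequence in
$\CC^{j-1}$ are independent of one another, and (\ref{sum}) exhibits a
sequence with any prescribed syndromes. This argument uses neither
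characters nor local compactness. As an isomorphism of abstract groups, the
decomposition does not even require (CP). Characters are needed only to
match each observer granule with a controller granule of the dual code, and
that matching takes place in a finite window.

\end{document}
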